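# Negative Energy Densities of Strong Axisymmetric Gravity Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact invariant densities for the gravitational potential energy of stationary axisymmetric space-times. The conformal-factor expressions of Lynden-Bell, Katz and Bičák omit a positive term unless space is conformally flat. Ours rest on a virial identity instead, and can be chosen to be nowhere positive. We thereby prove that the gravitational energy measured by static observers is negative for rotating systems without ergoregions. The matter must have non-negative pressures whose sum does not exceed the energy density, and the metric function generated by the meridional pressure must obey a lower bound. No limit is placed on the redshift, the density or the rotation law. The lower bound is automatic for discs of circular orbits, for bodies of any shape with weak meridional pressure, and for centrally condensed stars with pressure at most one ninth of the density.

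## I. INTRODUCTION

Our purpose is to write the gravitational potential energy of a strong, rotating, axisymmetric field as the integral of an explicit density of one sign. We set $G=c=1$ and consider regular, asymptotically flat space-times without black holes.

Lynden-Bell, Katz and Bičák [1], hereafter LKB, obtain gravitational energy by subtracting a mechanical energy from the total mass $M$. They consider three choices:

$$E_G=M-E_M,\qquad \tilde E_G=M-\tilde E_M,\qquad \mathcal V=M-\mathcal T. \tag{1}$$

Here $E_M$ is measured by static observers and $\tilde E_M$ by zero angular momentum observers (ZAMOs), while $\mathcal T$ is the integral of $T^0_0$ over the proper volume $d\tilde V$ of a maximal slice. The three agree in static fields.

Katz [2] suggested that $E_G<0$ for reasonable matter, and Ref. [3] raises the same question. Negativity is known for spherical systems [4–6], and for conformastationary metrics and weak perfect-fluid fields [2]. For rotating stars Pareja [7] has established the signs of the dragging and of the rotational energy. We have found no published proof of the sign of the potential energy that covers strong fields which are not conformally flat.

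The formulae of [1,3] appear to settle the static case, but a term is missing from them. They use the function $\Phi$ for which $e^{-2\Phi}$ times the spatial metric has zero scalar curvature, and they take $\Phi\to M/r$. The coefficient of $1/r$ cannot be prescribed, however, since $\Phi\to0$ already determines the solution. If the rescaled metric has mass $\bar M$, then $\Phi\to(M-\bar M)/r$, and equation (38) of LKB should read

$$\tilde E_G=\bar M-\frac1{8\pi}\int\Big(|\tilde\nabla\tilde\Phi|^2-\tfrac12K_{kl}K^{kl}\Big)d\tilde V. \tag{2}$$

Their other two energy formulae need the same kind of correction. This splitting of the mass is classical [8]. By the positive mass theorem [9], $\bar M>0$ unless the slice is conformally flat. Thus even with $K_{kl}=0$ the right side of (2) is a difference of positive quantities.

To see how the sign can nevertheless be found, we first take a static Weyl metric,

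$$ds^2=e^{-2u}dt^2-e^{2u}\big[e^{2\lambda}(d\rho^2+dz^2)+\rho^2d\varphi^2\big].$$

Throughout, $\nabla$ and $d^3x=\rho\,d\rho\,dz\,d\varphi$ refer to flat space, and $\Delta_2=\partial_\rho^2+\partial_z^2$. Let $\varepsilon$ and $q$ be the energy density and azimuthal pressure, each multiplied by $e^{2u+2\lambda}$. Then

$$\nabla^2u=-4\pi(\varepsilon+q),\qquad \Delta_2\lambda=8\pi q-|\nabla u|^2,$$

with $\lambda=0$ on the axis. The two energies are $M=\int(\varepsilon+q)\,d^3x$ and $E_M=\int e^u\varepsilon\,d^3x$.

Multiplying the second equation by $\rho$ and integrating over the half-plane, as in Brill's proof of positive mass [10], gives $8\pi\int q\,d^3x=\int|\nabla u|^2d^3x$. Multiplying the first by $e^u-1$ gives

$$\int e^u|\nabla u|^2d^3x=4\pi\int(e^u-1)(\varepsilon+q)\,d^3x .$$

Together these yield

$$E_G=-\int(e^u-1)\left[\frac{\varepsilon-q}{2}+\frac{|\nabla u|^2}{8\pi}\right]d^3x. \tag{3}$$

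If $|q|\le\varepsilon$, then $u\ge0$ and the density in (3) is nowhere positive, however large $u$ may be. The rest of the paper adds meridional pressure and rotation to this argument.

We take space-times symmetric under $(t,\varphi)\to(-t,-\varphi)$, with slices $\mathbb R^3$, in the standard form [11,12]

$$ds^2=N^2dt^2-X^2(d\varphi-\omega\,dt)^2-A^2(d\rho^2+dz^2). \tag{4}$$

The slices of constant $t$ are maximal. We define

$$Z=e^u=\frac1N,\qquad B=\frac{NX}{\rho},\qquad \lambda=\ln(AN),\qquad v=\frac{X\omega}{N},\qquad \mathbf H=\frac XN\nabla\omega. \tag{5}$$

Thus $Z-1$ is the redshift, $\nabla u$ is the gravoelectric field and $\mathbf H$ is the gravomagnetic field. The ZAMOs pass the static observers at velocity $v$, and absence of an ergoregion means $|v|<1$.

The functions $N,X,\omega$ are built from the Killing vectors. The coordinate $\rho$ is the unique harmonic function on the meridional half-plane that vanishes on the axis and is asymptotic to $NX$. Hence $B$, too, is invariantly defined.

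Let the ZAMOs measure energy density $E$, azimuthal momentum density $J$, azimuthal pressure $P_\varphi$, and a sum $P_\perp$ of the two meridional pressures. Put

$$(\varepsilon,j,q,p)=A^2(E,J,P_\varphi,P_\perp),\qquad s=p+q.$$

Einstein's equations then include the following four (Sec. 3.2 of [12], in our notation):

$$\nabla\cdot(B\nabla u)=-B\big[4\pi(\varepsilon+s)+\tfrac12H^2\big], \tag{6}$$

$$\nabla\cdot(BXZ\,\mathbf H)=-16\pi BXZ\,j, \tag{7}$$

$$\Delta_2(\rho B)=8\pi\rho B\,p, \tag{8}$$

$$\Delta_2\lambda=8\pi q+\tfrac34H^2-|\nabla u|^2. \tag{9}$$

Regularity of the axis requires $\lambda=\ln B$ there. At infinity we assume the usual behaviour of an isolated source,

$$u=\frac Mr+O(r^{-2}),\qquad \omega=O(r^{-3}),\qquad B-1=O(r^{-2}),\qquad\lambda=O(r^{-2}), \tag{10}$$

with the corresponding decay of first derivatives. We need only that $u,\omega,\ln B,\lambda$ be locally Lipschitz and that (6)–(9) hold weakly, with sources of finite total mass. Thin discs and shells are therefore included.

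Our energy conditions are

$$p\ge0,\qquad q\ge0,\qquad s\le\varepsilon,\qquad 2|j|\le\varepsilon+q. \tag{11}$$

The last is the null energy condition in the azimuthal directions. All four hold for collisionless matter, massive or massless. They also hold for a perfect fluid whose proper density $\epsilon$ and pressure $P$ satisfy $0\le3P\le\epsilon$, whatever its rotation.

We shall prove the following.

> *Suppose that (11) holds and that some matter is present.*
>
> *(a) If the field is static, then $E_G<0$ provided that $B\ge N$ everywhere, or that $B\ge\ln2$ everywhere.*
>
> *(b) If the field rotates and has no ergoregion, then $E_G\le\mathcal V<0$ provided that $B\ge N^{1/3}$ everywhere, or that $B\ge 8/9$ everywhere.*
>
> *In each case $\mathcal V$ is the integral of an explicit volume density and a line density on the axis, neither of which is anywhere positive.*

None of the conditions on $B$ bounds the redshift. Section V derives them from properties of the matter.

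## II. GRAVITATIONAL FIELD ENERGY DENSITIES

For brevity write $\langle Y\rangle=\int Y\,B\,d^3x$. The proper volume element is $d\tilde V=A^2BZ\,d^3x$, and $T^0_0=E+vJ$. The mechanical energies of LKB are therefore

$$\tilde E_M=\langle Z\varepsilon\rangle,\qquad \mathcal T=\langle Z(\varepsilon+vj)\rangle,\qquad E_M=\left\langle \frac{Z(\varepsilon+vj)}{\sqrt{1-v^2}}\right\rangle, \tag{12}$$

the last being defined only when there is no ergoregion.

Let $f(u)$ and $\phi(u)$ be continuously differentiable functions with $f(0)=0$. A prime will denote $d/du$. We multiply (6) by $f$ and (7) by $\omega\phi$, and integrate by parts. The terms at infinity vanish by (10), leaving

$$\langle f'|\nabla u|^2\rangle=\big\langle f\,[4\pi(\varepsilon+s)+\tfrac12H^2]\big\rangle, \tag{13}$$

$$\langle\phi H^2+v\phi'\,\mathbf H\cdot\nabla u\rangle=16\pi\langle\phi\,vj\rangle. \tag{14}$$

Integrating (6) itself and using (14) with $\phi=1$ gives the Komar formula

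$$M=\langle\varepsilon+s+H^2/8\pi\rangle=\langle\varepsilon+s+2vj\rangle. \tag{15}$$

Consequently

$$-\mathcal V=\langle(Z-1)\varepsilon-s+(Z-2)vj\rangle. \tag{16}$$

To control the negative term $-s$ we need a virial theorem. Green's formula on the half-plane, with (10) and the axis condition, gives

$$\int\rho\,\Delta_2\lambda\,d\rho\,dz=\int_{\rm axis}\ln B\,dz,\qquad \int\Delta_2(\rho B-\rho)\,d\rho\,dz=\int_{\rm axis}(1-B)\,dz.$$

We insert (9) and (8), add, and divide by 4. This gives

$$\left\langle\frac qB+p+\frac{3H^2}{32\pi B}-\frac{|\nabla u|^2}{8\pi B}\right\rangle+\mathcal A=0,\qquad \mathcal A=\frac14\int_{\rm axis}(B-1-\ln B)\,dz. \tag{17}$$

Equation (17) is an axisymmetric relative of the virial identity of Gourgoulhon and Bonazzola [13]. Its advantage here is that the integrand of $\mathcal A$ is never negative.

We now add three vanishing quantities to (16):

- a constant $k>0$ times the left side of (17);
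- $1/8\pi$ times the left side of (13) minus its right side;
- $1/16\pi$ times the left side of (14) minus its right side.

The result is

$$\mathcal V=-\int(\mathcal M+\mathcal F)\,B\,d^3x-k\mathcal A, \tag{18}$$

with a matter part

$$\mathcal M=\tfrac12a_1(\varepsilon-s)+a_2\,s+k\Big(\frac1B-1\Big)q+\delta\,vj, \tag{19}$$

$$a_1=2(Z-1)-f,\qquad a_2=Z+k-2-f,\qquad \delta=Z-2-\phi,$$

and a field part

$$16\pi\mathcal F=2\Big(f'-\frac kB\Big)|\nabla u|^2+v\phi'\,\mathbf H\cdot\nabla u+\Big(\frac{3k}{2B}+\phi-f\Big)H^2. \tag{20}$$

Equation (18) is exact. It uses no energy condition and remains true in the presence of ergoregions. Its integrands are invariants, and in the coordinates (4) they are local. By (12) it also gives densities for the other two energies:

$$\tilde E_G=\mathcal V+\langle Zvj\rangle,\qquad E_G=\mathcal V-\Big\langle Z(\varepsilon+vj)\big[(1-v^2)^{-1/2}-1\big]\Big\rangle. \tag{21}$$

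It remains to choose $k,f,\phi$ so that $\mathcal M$ and $\mathcal F$ are non-negative. From now on we assume (11) and $|v|<1$. Since $|j|\le\varepsilon$, equation (21) shows that $E_G\le\mathcal V$.

The minimum principle applied to (6) gives $u\ge0$. By (8) the function $\rho(B-1)$ is subharmonic, and it vanishes on the axis and at infinity. Hence

$$Z\ge1,\qquad B\le1.$$

The third term of (19) is therefore non-negative. Also $|vj|\le\frac12(\varepsilon+s)=\frac12(\varepsilon-s)+s$. It follows that $\mathcal M\ge0$ if

$$a_1\ge|\delta|,\qquad a_2\ge|\delta|. \tag{22}$$

Writing $\mu=k/B$, the quadratic form (20) is positive definite if

$$f'>\mu,\qquad Q\equiv8(f'-\mu)\big(\tfrac32\mu+\phi-f\big)-\phi'^2>0. \tag{23}$$

For fixed $u$, $Q$ is a concave function of $\mu$. We need therefore check (23) only at the extreme allowed values of $B$.

Finally, (15) gives $M>0$ when matter is present, so $\nabla u\ne0$ at large $r$. This will make our inequalities strict.

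## III. ENERGY DENSITIES OF STATIC FIELDS

Here $\mathbf H$, $v$ and $j$ vanish, and $\mathcal V=E_G$. The function $\phi$ drops out, so it suffices that $a_1\ge0$, $a_2\ge0$ and $f'\ge k/B$.

First take $k=1$ and $f=Z-1$, which give $a_1=Z-1$ and $a_2=0$. With $S=P_\varphi+P_\perp$, equation (18) becomes

$$\begin{aligned}-E_G={}&\frac12\int(1-N)(E-S)\,d\tilde V+\int(1-B)\,q\,d^3x\\&+\frac1{8\pi}\int\Big(\frac BN-1\Big)|\nabla u|^2d^3x+\mathcal A.\end{aligned} \tag{24}$$

This generalises (3). If $B\ge N$, all four terms are non-negative. The third is strictly positive, because $B/N-1\sim M/r$ at large $r$. Hence

$$E_G<-\frac12\int(1-N)(E-S)\,d\tilde V\le0. \tag{25}$$

In the Newtonian limit the middle expression in (25) becomes the Newtonian potential energy, so its coefficient $\frac12$ cannot be increased.

As a check, consider a thin spherical shell of isotropic radius $a$, and put $\sigma=M/2a$. Its proper energy is $M(1+\sigma)$. The four terms of (24), divided by $M$, are

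$$\frac{\sigma(1-2\sigma)}{1-\sigma},\qquad \frac{\sigma^3}{2(1-\sigma^2)},\qquad \int_0^\sigma\frac{2y+y^2}{(1-y^2)^2}\,dy,\qquad \frac12\int_0^\sigma\frac{y^2\,dy}{1-y^2}.$$

They vanish at $\sigma=0$ and their derivatives sum to 1. Their sum is thus $\sigma$, as it should be.

For the other case take $k=2\ln2$ and $f=2u$. Then $a_1=2(e^u-1-u)\ge0$. The function $a_2=e^u-2u+2\ln2-2$ has its minimum, zero, at $e^u=2$. If $B\ge\ln2$ then $f'\ge k/B$, with strict inequality at large $r$. This completes the proof of (a).

## IV. ENERGY DENSITIES OF ROTATING FIELDS

Rotation brings in the cross term of (20), which must be dominated at every redshift. We treat the two conditions in (b) in turn.

Suppose first that $B\ge8/9$. Take $k=5/3$, so that $5/3\le\mu\le15/8$, and set

$$\begin{aligned}f&=\tfrac12(Z-1)+\tfrac32u,&\phi&=Z-2&&(1\le Z\le3),\\ f&=1+\tfrac32\ln3+3\ln(Z/3),\quad&\phi&=1+3\ln(Z/3)\quad&&(Z\ge3).\end{aligned} \tag{26}$$

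Both functions are continuously differentiable. The difference $\phi-f$ decreases up to $Z=3$ and is constant afterwards. Therefore

$$\phi-f\ge-\tfrac32\ln3>-1.65.$$

We have $\delta=0$ for $Z\le3$ and $\delta\ge0$ beyond. Thus $a_2-|\delta|=k+\phi-f>0$ everywhere. For $Z\le3$ we have $a_1=\frac32(e^u-1-u)\ge0$, while for $Z\ge3$ we have $a_1-a_2=Z-k>0$. This proves (22).

Next, $f'\ge2>\mu$. For $Z\le3$ we have $f'=(Z+3)/2$ and $\phi'=Z$, so

$$Q>8\Big(\frac{Z+3}2-\mu\Big)\Big(\frac32\mu-1.65\Big)-Z^2.$$

The right side is concave in $Z$ and concave in $\mu$, so its minimum over the allowed rectangle lies at a corner. The corner values are

| | $\mu=5/3$ | $\mu=15/8$ |
|---|---|---|
| $Z=1$ | $19/15$ | $13/80$ |
| $Z=3$ | $1/15$ | $117/80$ |

and all are positive. For $Z\ge3$ the quantities $f'$, $\phi'$ and $\phi-f$ keep their values at $Z=3$. Hence (23) holds everywhere.

Now suppose instead that $B\ge N^{1/3}$. Put $\tau=Z^{1/3}-1\ge0$, so that $d/du=\frac13(1+\tau)\,d/d\tau$, and take

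$$k=1.6,\qquad f=5.25\tau+0.6\tau^2,\qquad \phi=-1+3.75\tau+2.1\tau^2. \tag{27}$$

The decimals in (27) and in the polynomials below are exact. Since $Z=(1+\tau)^3$,

$$\begin{aligned}a_1-\delta&=1.5\tau+4.5\tau^2+\tau^3,& a_1+\delta&=6.3\tau^2+3\tau^3,\\ a_2-\delta&=0.6-1.5\tau+1.5\tau^2,\quad& a_2+\delta&=0.6-3\tau+3.3\tau^2+2\tau^3.\end{aligned}$$

The first two are non-negative, and the third has negative discriminant. For the fourth we use $\tau(\tau-\frac13)^2\ge0$ to obtain

$$a_2+\delta\ge0.6-\tfrac{29}{9}\tau+\tfrac{139}{30}\tau^2,$$

and this quadratic also has negative discriminant. This proves (22).

For the field part we have $1.6\le\mu\le1.6(1+\tau)$ and

$$f'=(1+\tau)(1.75+0.4\tau),\qquad \phi'=(1+\tau)(1.25+1.4\tau),\qquad \phi-f=-1-1.5\tau+1.5\tau^2.$$

Clearly $f'>\mu$. At the upper value of $\mu$,

$$Q=(1+\tau)\big[0.1175+\tau\,(0.4975-0.78\tau+2.84\tau^2)\big].$$

At the lower value,

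$$\begin{aligned}Q&=0.1175+15.655\tau-30.0425\tau^2+13.58\tau^3+2.84\tau^4\\&\ge0.1175+\tau\,(15.655-32.8825\tau+19.26\tau^2),\end{aligned}$$

where we used $\tau^4\ge2\tau^3-\tau^2$. Both quadratics in round brackets have negative discriminant, so (23) holds.

In either case $\mathcal M\ge0$, and $\mathcal F$ is a positive definite form in $(\nabla u,\mathbf H)$. Equation (18) then gives $\mathcal V<0$, which completes the proof of (b).

## V. THE ROLE OF THE MERIDIONAL PRESSURE

By (8), $B$ is determined by $p$ alone. We give three situations in which the required bound on $B$ follows. In all of them (11) is assumed, together with the absence of an ergoregion.

**(i) No meridional pressure.** If $p=0$ then $B=1$, and no further condition is needed. This covers all thin discs and systems of annular discs made of circular orbits, with any mixture of co-rotation and counter-rotation.

Such systems do reach arbitrarily large redshifts. For example, the counter-rotating discs of [14] include

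$$u=\beta\ln\frac{r_2+|z|+b_2}{r_1+|z|+b_1},\qquad r_i^2=\rho^2+(|z|+b_i)^2,\qquad 0<b_1<b_2.$$

On the disc $q/(\varepsilon+q)=-\rho\,\partial_\rho u=\beta(b_2/r_2-b_1/r_1)$, so (11) holds whenever $0<\beta\le\frac12$. The central value of $Z$ is $(b_2/b_1)^\beta$, which is unbounded.

**(ii) Weak meridional pressure, any shape.** Solving (8) with the Dirichlet Green function of the half-plane and using $B\le1$, we obtain

$$1-B(\rho,z)\le\frac2\rho\int\rho'\,p(\rho',z')\,\ln\frac{(\rho+\rho')^2+(z-z')^2}{(\rho-\rho')^2+(z-z')^2}\,d\rho'\,dz'. \tag{28}$$

Here $p\,d\rho'dz'$ is $P_\perp$ times the proper meridional area. If the right side of (28) never exceeds $1/9$, statement (b) applies. For static fields $1-\ln2$ may replace $1/9$. Rings and systems of several bodies are allowed.

**(iii) Centrally condensed bodies.** Suppose that $p=A^2P_\perp$ is bounded and does not increase with $\rho$ at fixed $z$. We first show, by the method of moving planes [15], that $\partial_\rho B\ge0$.

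Regard $B$ as a function on $\mathbb R^4$, with coordinates $(y_1,y_2,y_3,z)$ and $\rho=|\mathbf y|$. Equation (8) is then $\Delta_4B=8\pi pB$. Let a star denote reflection in a plane $y_1=c>0$. On the side $y_1>c$ reflection decreases $\rho$, so there

$$(\Delta_4-8\pi p)(B-B^*)=8\pi(p-p^*)B^*\le0.$$

Since $B-B^*$ vanishes on the plane and at infinity, it is non-negative on that side. As $c$ is arbitrary, $B$ is non-decreasing in $\rho$.

Now (8) may also be written $\nabla\cdot(B\nabla\ln B)=8\pi pB-\rho^{-1}\partial_\rho B$. Adding a constant $\gamma>0$ times (6) gives

$$\nabla\cdot\big[B\nabla(\ln B+\gamma u)\big]\le-4\pi B\,\big[\gamma(\varepsilon+s)-2p\big].$$

By the minimum principle,

$$2p\le\gamma(\varepsilon+s)\ \text{ everywhere}\quad\Longrightarrow\quad B\ge N^\gamma\ \text{ everywhere}. \tag{29}$$

For $\gamma=1$ the hypothesis of (29) already follows from (11). Every static centrally condensed body therefore obeys (25).

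For $\gamma=\frac13$ the hypothesis reads $5p\le\varepsilon+q$. A perfect fluid has $p=2A^2P$ and $\varepsilon+q\ge A^2(\epsilon+P)$. Thus a centrally condensed fluid star with $0\le P\le\epsilon/9$ and no ergoregion has $E_G\le\mathcal V<0$, whatever its rotation law and redshift.

These three criteria are only sufficient, and the bounds on $B$ can be tested directly on any given metric. In the Schwarzschild exterior, with $\sigma=M/2r$ and $r$ the isotropic radius, we have $B=1-\sigma^2$ and $N=(1-\sigma)/(1+\sigma)$. Then $B\ge N$ everywhere outside the horizon. The stronger bound $B\ge N^{1/3}$ holds when $\sigma^2+\sigma\le1$, that is, down to the areal radius $(1+\sqrt5/2)M\approx2.12M$. This is inside the Buchdahl radius $9M/4$.

## VI. CONCLUSIONS

Equations (18) and (21) give exact invariant densities for all three gravitational energies of LKB in axial symmetry. They need no three-dimensional conformal factor and remain correct when space is not conformally flat. Part of each density lies in the matter and part on the axis, and the densities are not unique. We have used that freedom to fix their sign. As a result the first and third energies are negative, at any redshift, for the systems described in (a) and (b).

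This does not settle Katz's question in full. We have not deduced the lower bound on $B$ from (11) alone, so tori with strong meridional pressure must be tested individually. We have proved no sign for systems with ergoregions or without axial symmetry, nor for the ZAMO energy $\tilde E_G$ of a rotating body. For static axisymmetric fields, (24) isolates what remains. It would suffice to show that (11) implies $B\ge N$, which says that the circumferential radius $X$ is never smaller than the isothermal radius $\rho$.
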